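\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Normal moving frames via self-adjoint operators]
{Normal moving frames of curves in Lagrange Grassmannians via self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zelenko and Li proved that a monotonic curve in a Lagrange Grassmannian with
given Young diagram has a normal moving frame, unique up to constant
orthogonal transformations. This frame defines the curvature of
sub-Riemannian structures. We give a short and self-contained proof of their
theorem. Taking a dual basis once, we obtain canonical generators of the
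curve. The linear differential equation satisfied by these generators is
self-adjoint. Its coefficients give the curvatures, its quasi-derivatives give
the frame, and the normalization conditions amount to a bound on the orders of
its entries. The proof also covers nonmonotonic curves satisfying the
genericity condition of Zelenko and Li.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,\omega)$ be a real symplectic space of dimension $2m$, and let $L(W)$
be its Lagrange Grassmannian, the manifold of Lagrangian subspaces of $W$. We
are concerned with parameterized curves in $L(W)$ up to linear symplectic
transformations. The main examples are the Jacobi curves of extremals of
optimal control problems \cite{AG,AZ}, whose invariants play the role of
curvature. For sub-Riemannian structures these curves are monotonic, but their
velocities are degenerate quadratic forms. The type of the degeneration is
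recorded by a Young diagram.

Curves with nondegenerate velocity were studied by Agrachev and Gamkrelidze
\cite{AG}, and curves of rank one by Agrachev and Zelenko \cite{AZ,Z1}. For an
arbitrary diagram, Zelenko and Li \cite{ZL} constructed the normal moving
frames, whose structural equation contains a complete system of invariants.
Their theorem is the starting point of much later work on sub-Riemannian
curvature; see, for example, \cite{ABR,BR,Gr}.

We know of two proofs of this theorem. The original one constructs canonical
complements by induction on the rows of the diagram, normalizes the frame
column by column, and obtains the last normalization conditions from an
analysis of paths in the doubled diagram. The second, due to Zelenko
\cite{Z2}, specializes the theory of curves in flag varieties of Doubrov and
Zelenko \cite{DZ1,DZ2}. It passes to the symbol of the curve and the
symmetries of the flat model, interprets the normalization conditions as a
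complement to a subspace of the symplectic Lie algebra, and reduces a bundle
of frames degree by degree.

In the present paper we give a proof with no successive normalization of
frames and no Lie theory. Let $p_1>\dots>p_d$ be the lengths of the rows of
the diagram. The curve is spanned by derivatives of tuples of vectors
$e_1,\dots,e_d$, and the derivatives $e_i^{(k)}$, $0\le k<2p_i$, form a basis
of $W$. The proof rests on two observations.
\begin{enumerate}
\item The vectors dual to the top derivatives in this basis again generate the
curve, and the new generators are their own duals, up to sign. So a single
linear system produces the canonical generators.
\item For self-dual generators, the expansion of $e_i^{(2p_i)}$ in this basis
is a self-adjoint system of differential equations. Apart from the leading
terms, its $(i,j)$ entry has order less than $2p_j$ by construction, and hence
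less than $2\min(p_i,p_j)$ by self-adjointness. This bound is exactly the
normalization of \cite{ZL} for a pair of rows of different lengths.
\end{enumerate}

Several ingredients are not new. The flag and the generators of subsection 3.1
come from \cite{ZL}. The self-duality relations are a form of the
orthogonality conditions in \cite[subsection 3.3]{ZL}, and equation
\eqref{ode} below is the connection of \cite[subsection 3.4]{ZL}. The link
between self-dual projective curves and scalar self-adjoint operators goes
back to Wilczynski \cite{W} (see also \cite{HSZ}). Ovsienko \cite{O} related
self-adjoint operators to curves in $L(W)$, and Dur\'an and Otero \cite{DO}
studied the curves arising from higher order variational problems. Formula
\eqref{quasi} is the classical formula for quasi-derivatives, or Ostrogradsky
momenta. Matrix operators with similar bounds on the orders occur in the
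theory of classical $W$-algebras \cite{CDKVV}. Our contribution is the use of
observations (1) and (2) for rows of different lengths. No result of the cited
papers is used in the proof.

\section{The main result}

\subsection{The flag and the Young diagram}
All objects are smooth in a parameter $t$ that runs over an interval $I$. A
\emph{section} of a family of subspaces $V(t)\subset W$ is a curve of vectors
$v(t)\in V(t)$. The velocity $\dot\Lambda(t)$ of a curve $\Lambda:I\to L(W)$
is the symmetric bilinear form on $\Lambda(t)$ given on sections by
$\omega(\ell_1',\ell_2)$. The curve is \emph{monotonically nondecreasing} if
$\dot\Lambda(t)\ge0$ for all $t$. For $k\ge 0$ put
\[
\Lambda^{(k)}(t)=\operatorname{span}\{\ell^{(j)}(t):
\ell\text{ is a section of }\Lambda,\ 0\le j\le k\}.
\]
We keep the standing assumptions of \cite{ZL}: the dimensions of these spaces
do not depend on $t$, and $\Lambda^{(k)}=W$ for large $k$. The \emph{Young
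diagram} $D$ of the curve has $\dim\Lambda^{(k)}-\dim\Lambda^{(k-1)}$ boxes in
its $k$th column. (We will see in subsection 3.1 that these numbers do not
increase.) Suppose that $D$ has $r_i$ rows of length $p_i$, where
$p_1>\dots>p_d$. Then $\sum p_ir_i=m$, and we put $r=\sum r_i$. The
\emph{superbox} $(i,k)$, $1\le k\le p_i$, consists of the $r_i$ boxes that lie
in the $k$th column and in the rows of length $p_i$.

\subsection{The normal moving frame}
We write tuples of vectors as columns, so matrices act on them from the left.
For two tuples $x,y$, the matrix $\omega(x,y)$ has entries
$\omega(x_\mu,y_\nu)$. For row indices $i,j$, the symbol $\delta_{ij}$ denotes
the $r_i\times r_j$ matrix equal to the identity if $i=j$ and to zero
otherwise. A frame $(E,F)$ of $W$, made of $r_i$-tuples $E_{ik}$ and $F_{ik}$
indexed by the superboxes, is \emph{Darboux} if
\[
\omega(E_{ik},E_{jl})=\omega(F_{ik},F_{jl})=0,\qquad
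\omega(F_{ik},E_{jl})=\delta_{ij}\delta_{kl}.
\]

\begin{defin}\label{normmap}
A \emph{normal mapping} $R$ assigns to each pair of superboxes $(i,k)$,
$(j,l)$ an $r_i\times r_j$ matrix $R_{ij}^{kl}(t)$, so that
$R_{ji}^{lk}=(R_{ij}^{kl})^T$ and the following conditions hold:
\begin{enumerate}
\item $R_{ii}^{kl}=0$ for $|k-l|>1$, and $R_{ii}^{k,k+1}$ is antisymmetric;
\item for $i<j$, the matrix $R_{ij}^{kl}$ vanishes unless $(k,l)$ is one of
the last $2p_j$ terms of the sequence
\begin{equation}\label{chain}
(1,1),(1,2),(2,2),(2,3),\dots,(p_j,p_j),(p_j+1,p_j),\dots,(p_i,p_j).
\end{equation}
\end{enumerate}
\end{defin}

Along \eqref{chain} the sum $k+l$ takes the values $2,3,\dots,p_i+p_j$, once
each. So condition (2) discards the first $p_i-p_j-1$ terms, which is how it
is stated in \cite{ZL}.

\begin{defin}\label{normframe}
A moving Darboux frame $(E,F)$ is a \emph{normal moving frame} of
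$\Lambda(\cdot)$ if the tuples $E_{ik}(t)$ span $\Lambda(t)$ and, for some
normal mapping $R$,
\begin{equation}\label{struct}
\begin{cases}
E_{ik}'=E_{i,k-1}, & 2\le k\le p_i,\\
E_{i1}'=F_{i1},\\
F_{ik}'=\sum_{j,l}R_{ij}^{kl}E_{jl}-F_{i,k+1}, & 1\le k\le p_i,
\end{cases}
\end{equation}
where $F_{i,p_i+1}=0$.
\end{defin}

The following is Theorem 1 of \cite{ZL}, transposed because tuples are written
there as rows.

\begin{theor}[Zelenko--Li]\label{main}
Every monotonically nondecreasing curve in $L(W)$ with Young diagram $D$ has a
normal moving frame $(E,F)$. Its normal moving frames are exactly the frames
\begin{equation}\label{U}
\widetilde E_{ik}=U_iE_{ik},\qquad \widetilde F_{ik}=U_iF_{ik},
\end{equation}
with constant matrices $U_i\in O(r_i)$, $1\le i\le d$.
\end{theor}

\subsection{Normal operators}
Let $\partial=d/dt$. We consider $r\times r$ matrix differential operators $P$
on $I$ with $r_i\times r_j$ blocks
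\begin{equation}\label{monic}
P_{ij}=(-1)^{p_i}\delta_{ij}\,\partial^{2p_i}+K_{ij},\qquad \ord K_{ij}<2p_j.
\end{equation}
The formal adjoint $P^*$ is defined by the rule
$(A\partial^n)^*=(-\partial)^nA^T$, where products denote compositions of
operators. If $P^*=P$, then $K_{ij}=K_{ji}^*$, and so
\begin{equation}\label{min}
\ord K_{ij}<2\min(p_i,p_j).
\end{equation}

\begin{defin}
An operator of the form \eqref{monic} is \emph{normal} if $P^*=P$ and
$\ord K_{ii}\le 2p_i-2$ for all $i$.
\end{defin}

To a normal mapping $R$ we attach the operator $P_R$ with blocks
\begin{equation}\label{PR}
(P_R)_{ij}=(-1)^{p_i}\delta_{ij}\,\partial^{2p_i}
+\sum_{k,l}(-\partial)^{p_i-k}R_{ij}^{kl}\,\partial^{p_j-l}.
\end{equation}
For instance, for the diagram with one row of length two and one of length
one,
\[
P_R=\begin{pmatrix}
\partial^4-\partial R_{11}^{11}\partial+R_{11}^{22}&
-\partial R_{12}^{11}+R_{12}^{21}\\[2pt]
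R_{12}^{11}\partial+R_{12}^{21}&-\partial^2+R_{22}^{11}
\end{pmatrix}.
\]
We will see that $R\mapsto P_R$ identifies normal mappings with normal
operators, and that \eqref{struct} is the equation $P_Re=0$ written as a first
order system.

\section{Proof of Theorem \ref{main}}

\subsection{Adapted tuples}
For $k\ge0$ let $\Lambda^{(-k)}$ be the skew-orthogonal complement
$(\Lambda^{(k)})^\angle$. This gives an increasing flag of vector bundles
$\Lambda^{(s)}$, $s\in\mathbb Z$, over $I$. For $k\ge 0$, the bundle
$\Lambda^{(k+1)}$ is spanned by the sections $u$ of $\Lambda^{(k)}$ and their
derivatives, and $\omega(v',u)=-\omega(v,u')$ for every section $v$ of
$\Lambda^{(-k)}$. Hence, for such $v$ and every $t$,
\begin{equation}\label{contr}
v(t)\in\Lambda^{(-k-1)}(t)\iff v'(t)\in\Lambda^{(-k)}(t).
\end{equation}
It follows that differentiation takes sections of $\Lambda^{(s)}$ to sections
of $\Lambda^{(s+1)}$ for all $s\in\mathbb Z$. By induction on $k$, it also
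follows that $v$ is a section of $\Lambda^{(-k)}$ if and only if
$v,v',\dots,v^{(k)}$ are sections of $\Lambda$.

By \eqref{contr} with $k=0$, the kernel of $\dot\Lambda$ is $\Lambda^{(-1)}$.
So $\dot\Lambda$ is a Euclidean structure on $X=\Lambda/\Lambda^{(-1)}$. For
$k\ge1$, the map $v\mapsto v^{(k-1)}\bmod\Lambda^{(-1)}$ on sections of
$\Lambda^{(1-k)}$ is linear over functions, and by \eqref{contr} its kernel is
$\Lambda^{(-k)}$. It therefore identifies $\Lambda^{(1-k)}/\Lambda^{(-k)}$
with a subbundle $X_k\subset X$, whose rank is the number of boxes in the
$k$th column of $D$. Replacing $v$ by $v'$ shows that $X_{k+1}\subset X_k$.
Let $Y_i$ be the orthogonal complement of $X_{p_{i-1}}$ in $X_{p_i}$, with
$Y_1=X_{p_1}$. It has rank $r_i$.

Call $e=(e_1,\dots,e_d)$ \emph{adapted} if each $e_i$ is an $r_i$-tuple of
sections of $\Lambda^{(1-p_i)}$ and
\begin{equation}\label{adapt}
\omega\bigl(e_i^{(p_i)},e_j^{(p_j-1)}\bigr)=\delta_{ij}.
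\end{equation}
Condition \eqref{adapt} says that, for each $i$, the tuple $e_i^{(p_i-1)}$
projects to an orthonormal frame of $Y_i$. Bundles over an interval are
trivial, so adapted tuples exist. Write $\widetilde e\sim e$ if
$\widetilde e_i\equiv e_i\bmod\Lambda^{(-p_i)}$ for all $i$, and let
$\mathcal O=O(r_1)\times\dots\times O(r_d)$, viewed as a group of block
diagonal matrices. If $e$ is adapted, then
\begin{equation}\label{alladapt}
\widetilde e\text{ is adapted}\iff
\widetilde e\sim Ue\text{ for some }U:I\to\mathcal O.
\end{equation}

Give the vectors of $e_i^{(k)}$ the \emph{weight} $k-p_i+1$. Vectors of weight
$s$ lie in $\Lambda^{(s)}$.

\begin{lemma}\label{basis}
If $e$ is adapted, then
\begin{equation}\label{gram}
\omega\bigl(e_i^{(k)},e_j^{(l)}\bigr)=
\begin{cases}
0,& k+l<p_i+p_j-1,\\
(-1)^{k-p_i}\delta_{ij},& k+l=p_i+p_j-1.
\end{cases}
\end{equation}
The vectors of the tuples $e_i^{(k)}$, $0\le k<2p_i$, form a basis of $W$ at
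every $t$, and those of weight at most $s$ span $\Lambda^{(s)}$.
\end{lemma}

\begin{proof}
In the first line of \eqref{gram} the sum of the weights is at most zero, so
the pairing vanishes. Differentiating this line for $k+l=p_i+p_j-2$ shows that
the matrices in the second line alternate in sign, and \eqref{adapt} fixes
their value.

Let $v$ be a nontrivial combination of the listed vectors. Let $s$ be the
highest weight occurring in it, say at a vector of $e_i^{(k)}$. The
corresponding vector of $e_i^{(2p_i-1-k)}$ has weight $1-s$, and by
\eqref{gram} it pairs nontrivially with $v$. Thus $v\notin\Lambda^{(s-1)}$,
and in particular $v\neq0$. Since the list has $2m$ vectors, both assertions
follow.
\end{proof}

\subsection{Self-dual tuples}
Let $H_e(t)$ be the span of the tuples $e_i^{(k)}(t)$ with
$0\le k\le 2p_i-2$, $1\le i\le d$. An adapted tuple $e$ is \emph{self-dual}
if, for all $i$ and $j$,
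\begin{equation}\label{sd}
\omega(H_e,e_j)=0,\qquad
\omega\bigl(e_i^{(2p_i-1)},e_j\bigr)=(-1)^{p_i-1}\delta_{ij}.
\end{equation}

\begin{lemma}\label{dual}
For every adapted $e$ there is exactly one self-dual $\hat e$ with
$\hat e\sim e$.
\end{lemma}

\begin{proof}
Let $\hat e\sim e$. By Lemma \ref{basis}, $\hat e_i-e_i$ is a combination of
the $e_j^{(l)}$ with $l<p_j-p_i$, so only rows with $p_j>p_i$ occur. After at
most $2p_i-1$ differentiations we have $l\le p_i+p_j-2\le 2p_j-2$. Hence
\[
\hat e_i^{(k)}\equiv e_i^{(k)}\bmod H_e,\qquad 0\le k<2p_i.
\]
Since $\hat e$ is adapted, comparison of dimensions gives $H_{\hat e}=H_e$.
Therefore $\hat e$ is self-dual if and only if
\begin{equation}\label{lin}
\omega(H_e,\hat e_j)=0,\qquad
\omega\bigl(e_i^{(2p_i-1)},\hat e_j\bigr)=(-1)^{p_i-1}\delta_{ij}.
\end{equation}

The linear system \eqref{lin} prescribes the pairing of $\hat e_j$ with a
basis of $W$. So it has a unique solution, and this solution is smooth. It
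remains to check that it satisfies $\hat e\sim e$. By \eqref{gram} with $l=0$,
the tuple $e_j$ already has the prescribed pairing with all basis vectors of
weight at most $p_j$. Thus $\hat e_j-e_j$ lies in
$(\Lambda^{(p_j)})^\angle=\Lambda^{(-p_j)}$.
\end{proof}

If $e$ is self-dual and $U:I\to\mathcal O$, then $Ue$ is self-dual by the
Leibniz rule. By \eqref{alladapt} and Lemma \ref{dual}, every self-dual tuple
is of this form.

\subsection{The operator of a self-dual tuple}
Let $e$ be self-dual. Expanding each $e_i^{(2p_i)}$ in the basis of Lemma
\ref{basis}, we see that there is a unique operator $P^e$ of the form
\eqref{monic} such that $P^ee=0$.

\begin{lemma}\label{selfadj}
The operator $P=P^e$ is self-adjoint.
\end{lemma}

\begin{proof}
We exhibit a symmetric right inverse of $P$. Let $f$, $g$, $y$ denote smooth
$\mathbb R^r$-valued functions with compact support in the interior of $I$,
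and let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing. Put
\[
u(t)=\frac12\int_I\sgn(t-s)\,f(s)^Te(s)\,ds\in W,\qquad Gf=-\omega(e,u).
\]
Since $u'=f^Te$, relations \eqref{sd} give
\begin{align*}
(Gf)_i^{(k)}&=-\omega\bigl(e_i^{(k)},u\bigr),\qquad 0\le k<2p_i,\\
(Gf)_i^{(2p_i)}&=-\omega\bigl(e_i^{(2p_i)},u\bigr)+(-1)^{p_i}f_i.
\end{align*}
Hence $PGf=-\omega(Pe,u)+f=f$. The expression
\[
\langle g,Gf\rangle=-\frac12\iint\sgn(t-s)\,
\omega\bigl(g(t)^Te(t),f(s)^Te(s)\bigr)\,ds\,dt
\]
is symmetric in $f$ and $g$, because $\sgn$ is odd and $\omega$ is skew. So
\[
\langle GP^*y,f\rangle=\langle P^*y,Gf\rangle=\langle y,PGf\rangle
=\langle y,f\rangle
\]
for all $f$, that is, $GP^*y=y$. Applying $P$ gives $P^*y=Py$.
\end{proof}

\begin{lemma}\label{gauge}
There is a self-dual tuple $e$ for which $P^e$ is normal. The tuples with
these properties are exactly the $Ue$ with constant $U\in\mathcal O$.
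\end{lemma}

\begin{proof}
Start with any self-dual $e$, and let $A_i$ be the coefficient of
$\partial^{2p_i-1}$ in its $K_{ii}$. Since $K_{ii}^*=K_{ii}$, the matrix $A_i$
is antisymmetric. Every self-dual tuple is $V^{-1}e$ for some
$V=\diag(V_1,\dots,V_d):I\to\mathcal O$. Its operator is $V^TP^eV$, because
this operator has the form \eqref{monic} and annihilates $V^{-1}e$. The
coefficient of $\partial^{2p_i-1}$ in its $i$th diagonal block is
$V_i^T\bigl(A_iV_i+(-1)^{p_i}2p_iV_i'\bigr)$. So it is normal if and only if
\begin{equation}\label{ode}
2p_iV_i'=(-1)^{p_i-1}A_iV_i,\qquad 1\le i\le d.
\end{equation}
As $A_i$ is antisymmetric, this linear equation has solutions $I\to O(r_i)$.
If $P^e$ is already normal, then $A_i=0$ and the solutions are the constants.
\end{proof}

\subsection{Normal mappings and the structural equation}

\begin{lemma}\label{bij}
The map $R\mapsto P_R$ is a bijection from normal mappings onto normal
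operators.
\end{lemma}

\begin{proof}
The symmetry of $R$ gives $P_R^*=P_R$, so it suffices to consider the blocks
with $i\le j$. The term of \eqref{PR} containing $R_{ij}^{kl}$ has order
$p_i+p_j-k-l$ and leading coefficient $\pm R_{ij}^{kl}$.

For $i<j$, the terms allowed by Definition \ref{normmap} have orders
$2p_j-1,\dots,1,0$, once each, and arbitrary leading coefficients. By
\eqref{min}, these are the orders that can occur in $K_{ij}$.

For $i=j$, the matrix $R_{ii}^{kk}$ contributes a self-adjoint operator of
order $2(p_i-k)$ with an arbitrary symmetric leading coefficient. The matrices
$R_{ii}^{k,k+1}=-R_{ii}^{k+1,k}$ together contribute a self-adjoint operator
of order $2(p_i-k)-1$ with an arbitrary antisymmetric leading coefficient
$\pm2R_{ii}^{k,k+1}$. The orders $2p_i-2,\dots,1,0$ occur once each. The
leading coefficient of any self-adjoint operator is symmetric if its order is
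even and antisymmetric if its order is odd.

In both cases, subtracting leading terms one at a time writes the block
$K_{ij}$ of a normal operator as a sum of allowed terms, in exactly one way.
\end{proof}

Let $R$ be a normal mapping and put $e_i=E_{ip_i}$. Solving the equations
\eqref{struct} in turn, we get
\begin{equation}\label{quasi}
\begin{split}
E_{ik}&=e_i^{(p_i-k)},\\
F_{ik}&=(-1)^{k-1}e_i^{(p_i+k-1)}
+\sum_{s<k}\sum_{j,l}(-\partial)^{k-1-s}R_{ij}^{sl}\,\partial^{p_j-l}e_j.
\end{split}
\end{equation}
For $k=p_i+1$ the last expression is $(P_Re)_i$. Thus \emph{the system
\eqref{struct} is equivalent to \eqref{quasi} together with $P_Re=0$.}

\begin{lemma}\label{conv}
Let $(E,F)$ satisfy \eqref{struct} with a normal mapping $R$, and let it be
Darboux for some symplectic form $\widetilde\omega$ on $W$. Then the tuples
$e_i=E_{ip_i}$ satisfy \eqref{sd} with $\widetilde\omega$ in place of
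$\omega$.
\end{lemma}

\begin{proof}
As seen in the proof of Lemma \ref{bij}, $R_{ij}^{sl}\ne0$ implies
$p_i+p_j-s-l<2\min(p_i,p_j)$. So for $k\le p_i$ the double sum in
\eqref{quasi} contains only derivatives of $e_j$ of order at most
$p_i+p_j-s-l-1\le2p_j-2$, and it lies in $H_e$. Consequently $H_e$ contains
all $E_{ik}$ and all $F_{ik}$ with $k<p_i$, and
\[
F_{ip_i}\equiv(-1)^{p_i-1}e_i^{(2p_i-1)}\bmod H_e.
\]
Since $\dim H_e\le 2m-r$, these $E_{ik}$ and $F_{ik}$, $k<p_i$, span $H_e$.
Now \eqref{sd} is just the set of Darboux relations involving $E_{jp_j}$.
\end{proof}

\subsection{Final steps of the proof}
\emph{Existence.} Take $e$ as in Lemma \ref{gauge}, write $P^e=P_R$ by Lemma
\ref{bij}, and define $Z=(E,F)$ by \eqref{quasi}. Then \eqref{struct} holds,
and the $E_{ik}$ span $\Lambda$ by Lemma \ref{basis}. By \eqref{struct}, the
span of the $2m$ vectors of $Z(t)$ contains all derivatives of $e$ at $t$. So
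$Z(t)$ is a basis of $W$.

Write \eqref{struct} as $Z'=CZ$, and let $J$ be the Gram matrix of a Darboux
frame. Because $R$ is symmetric, the system is Hamiltonian: $CJ+JC^T=0$. Let
$\widetilde\omega$ be the symplectic form for which $Z(t_0)$ is Darboux at
some $t_0\in I$. Both $\widetilde\omega(Z,Z)$ and $J$ solve
$\Omega'=C\Omega+\Omega C^T$, so $Z(t)$ is Darboux for $\widetilde\omega$ at
every $t$. By Lemma \ref{conv}, relations \eqref{sd} hold for
$\widetilde\omega$ as well as for $\omega$. They prescribe the pairing of
$e_j(t)$ with a basis of $W$, so
\[
\widetilde\omega(w,e_j(t))=\omega(w,e_j(t))
\qquad\text{for all } w\in W,\ t\in I.
\]
Differentiating in $t$ and using Lemma \ref{basis}, we get
$\widetilde\omega=\omega$. Hence $(E,F)$ is a normal moving frame.

\emph{Uniqueness.} Every frame \eqref{U} is normal, with normal mapping
$U_iR_{ij}^{kl}U_j^T$. Conversely, let $(\widetilde E,\widetilde F)$ be a
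normal moving frame with normal mapping $\widetilde R$, and put
$\widetilde e_i=\widetilde E_{ip_i}$. The derivatives of $\widetilde e_i$ of
order less than $p_i$ lie in $\Lambda$, so $\widetilde e_i$ lies in
$\Lambda^{(1-p_i)}$. Condition \eqref{adapt} is the Darboux relation
$\omega(\widetilde F_{i1},\widetilde E_{j1})=\delta_{ij}$. Thus $\widetilde e$
is adapted, and it is self-dual by Lemma \ref{conv}. Since
$P_{\widetilde R}\widetilde e=0$, we have $P^{\widetilde e}=P_{\widetilde R}$,
which is normal. By Lemma \ref{gauge}, $\widetilde e=Ue$ with a constant
$U\in\mathcal O$.

Finally, a normal moving frame is determined by its tuple $\widetilde e$: the
tuple determines $P^{\widetilde e}$, then $\widetilde R$ by Lemma \ref{bij},
and then the frame by \eqref{quasi}. So $(\widetilde E,\widetilde F)$ is the
frame \eqref{U}. This proves Theorem \ref{main}. \qed

\section{Nonmonotonic curves satisfying condition (G)}

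Monotonicity was used only to make $X$ a Euclidean bundle. Condition (G) of
\cite{ZL} requires $\dot\Lambda$ to have rank $r_1+\dots+r_i$ on the
$(p_i-1)$th extension of $\Lambda^{(1-p_i)}$, for each $i$. The image of this
extension in $X$ is $X_{p_i}$. So (G) says that $\dot\Lambda$ is nondegenerate
on every $X_{p_i}$. The bundles $Y_i$ are then still defined, and each has a
constant signature $(r_i^+,r_i^-)$. Let $\varepsilon_i$ be the diagonal matrix
with $r_i^+$ entries $1$ followed by $r_i^-$ entries $-1$. Normal moving
frames are defined as before, with the second equation of \eqref{struct}
replaced by $E_{i1}'=\varepsilon_iF_{i1}$.

\begin{theor}[{\cite[Theorem 3]{ZL}}]
Every curve with Young diagram $D$ satisfying condition {\rm(G)} has a normal
moving frame $(E,F)$. Its normal moving frames are exactly the frames
$\widetilde E_{ik}=U_iE_{ik}$,
$\widetilde F_{ik}=\varepsilon_iU_i\varepsilon_iF_{ik}$ with constant
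$U_i\in O(r_i^+,r_i^-)$.
\end{theor}

\begin{proof}
Section 3 applies with the following changes. Use pseudo-orthonormal frames of
$Y_i$, and put $\mathcal O=\prod O(r_i^+,r_i^-)$. Replace $\delta_{ij}$ by
$\varepsilon_i\delta_{ij}$ in \eqref{monic}, \eqref{PR}, \eqref{adapt},
\eqref{gram}, \eqref{sd} and \eqref{lin}. Insert the factor $\varepsilon_i$ in
front of $e_i^{(p_i+k-1)}$ in the formula for $F_{ik}$, and in front of $f_i$
in the proof of Lemma \ref{selfadj}. The identity $PGf=f$ persists, since
$\varepsilon_i^2$ is the identity matrix. Equation \eqref{ode} becomes
$2p_iV_i'=(-1)^{p_i-1}\varepsilon_iA_iV_i$, and $\varepsilon_iA_i$ lies in the
Lie algebra of $O(r_i^+,r_i^-)$. The structural equation remains Hamiltonian.
Since $\varepsilon_iU_i\varepsilon_i=(U_i^T)^{-1}$, the frames in the
statement are Darboux, and they are normal with normal mapping
$(U_i^T)^{-1}R_{ij}^{kl}U_j^{-1}$.
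\end{proof}

\section{Consequences for symplectic invariants}

By Lemma \ref{bij}, the curvatures $R_{ij}^{kl}$ of a curve can be read off
from its normal operator. The completeness of these invariants
\cite[Theorem 2]{ZL} takes the following form.

\begin{cor}
Monotonically nondecreasing curves $I\to L(W)$ with Young diagram $D$, up to
symplectic transformations, correspond bijectively to normal operators on $I$,
up to conjugation by constant matrices in $O(r_1)\times\dots\times O(r_d)$.
\end{cor}

\begin{proof}
Lemma \ref{gauge} assigns to each curve a conjugacy class of normal operators.
Given a normal operator $P_R$, solve \eqref{struct} with a Darboux initial
value. The solution stays Darboux, and it is unique up to a symplectic
transformation. Let $\Lambda$ be the span of the $E_{ik}$. Then $\dot\Lambda$
takes the value $\sum_i|c_{i1}|^2$ on $\sum c_{ik}^TE_{ik}$, and for $s\ge0$
the space $\Lambda^{(s)}$ is spanned by $\Lambda$ and the $F_{ik}$ with
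$k\le s$. So $\Lambda$ is monotonically nondecreasing with diagram $D$, and
$(E,F)$ is a normal moving frame of it. By Theorem \ref{main}, the two
constructions are mutually inverse.
\end{proof}

\end{document}
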